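\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CH}{\mathcal H}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Fb}{\mathfrak b}
\newcommand{\Fc}{\mathfrak c}
\newcommand{\Fd}{\mathfrak d}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fl}{\mathfrak l}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\Ft}{\mathfrak t}
\newcommand{\Fy}{\mathfrak y}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\wf}{\mathrm{WF}}
\newcommand{\ari}{\mathrm{ari}}
\newcommand{\wm}{\mathrm{wm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rmax}{r\text{-}\max}
\newcommand{\smax}{s\text{-}\max}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
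\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title[Wavefront Sets of Real Classical Groups]{Wavefront Sets of Real Classical Groups and Signatures of Hermitian Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible Casselman--Wallach representation of a real classical group with a generic $L$-parameter. Jiang, Liu, Luo, Ma and Zhang proved that the arithmetic and analytic wavefront sets of $\pi$ have the same maximal members, and that these are stably maximal in the algebraic wavefront set. We give a shorter proof, which needs no associated varieties and no group-by-group comparison of signs. Their place is taken by a wave packet estimate (Theorem \ref{thm:packet}) and an elementary bound for signatures of Hermitian forms (Proposition \ref{prop:bound}). The proof gives the whole Wavefront Set Conjecture over $\BR$ (Theorem \ref{thm:main}), which those authors obtained conditionally.
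\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The main theorem of D. Jiang, D. Liu, Z. Luo, J.-J. Ma and L. Zhang in \cite{JLLMZ} determines the singular directions of the character of a representation of a real classical group from its enhanced $L$-parameter, when that parameter is generic. The purpose of this paper is to prove their theorem more directly, and in a stronger form.

R. Howe (\cite{H81}) brought H\"ormander's wavefront sets into representation theory. D. Barbasch and D. Vogan (\cite{BV80}) attached nilpotent orbits to an irreducible representation $\pi$ by expanding its character at the identity, and W. Rossmann (\cite{R95}) showed that the two constructions agree. These orbits form the {\bf analytic wavefront set} $\wf_\tr(\pi)$.

The orbits for which $\pi$ has a generalized Whittaker model form the {\bf algebraic wavefront set} $\wf_\wm(\pi)$. For $p$-adic groups, C. M\oe glin and J.-L. Waldspurger (\cite{MW87}) proved that the two sets have the same maximal members; for the non-maximal ones see the recent work of T. Deng (\cite{D26}). For real groups the analogous statement is a conjecture, surveyed in \cite{GS}. H. Matumoto bounded the complexifications of the orbits in $\wf_\wm(\pi)$ in \cite{Mat87}, and settled the case of regular orbits in \cite{Mat92}.

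\subsection{The Wavefront Set Conjecture}
Throughout, $G$ is one of
\[
\mathrm U(p,q),\quad \mathrm{SO}(p,q),\quad \mathrm{Sp}_{2n}(\BR),\quad \mathrm{Mp}_{2n}(\BR),
\]
and $\pi=\pi(\varphi,\chi)$ is an irreducible Casselman--Wallach representation of $G$, genuine in the last case. Here $\varphi$ is a generic $L$-parameter in the sense of \cite{GGP}, and $\chi$ is a character of its component group $\CS_\varphi$. Using root numbers, Jiang, Liu and Zhang (\cite{JLZ25}) built from $(\varphi,\chi)$ a third set of orbits, the {\bf arithmetic wavefront set} $\wf_\ari(\pi)$.

Real nilpotent orbits are ordered by their closures (the rational order) and preordered by the closures of their complexifications (the stable order). The superscripts $\rmax$ and $\smax$ denote the corresponding sets of maximal members.

\begin{conj}[Wavefront Set; \cite{JLZ25, JLLMZ}]\label{conj}
For $\bullet=\rmax$ and for $\bullet=\smax$,
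\[
\wf_\tr(\pi)^\bullet=\wf_\ari(\pi)^\bullet=\wf_\wm(\pi)^\bullet .
\]
\end{conj}

\subsection{Main results}

\begin{thm}\label{thm:main}
Conjecture \ref{conj} holds. If $\CS_\varphi$ is trivial, each of the six sets in it consists of all regular nilpotent orbits. Otherwise each of them consists of the single orbit $\CO(\varphi,\chi)$ obtained by consecutive first descents of $(\varphi,\chi)$.
\end{thm}

This contains the main theorem of \cite{JLLMZ}, which reads as follows.

\begin{cor}[{\cite[Theorem 1.5]{JLLMZ}}]\label{cor:main}
If $\CS_\varphi$ is trivial, Conjecture \ref{conj} holds. Otherwise
\[
\wf_\tr(\pi)^{\rmax}=\wf_\ari(\pi)^{\rmax}\subset\wf_\wm(\pi)^{\smax}.
\]
In both cases the members of $\wf_\wm(\pi)^{\smax}$ belong to one stable orbit.
\end{cor}

In \cite{JLLMZ} the full conjecture is obtained only under the additional hypothesis \cite[Conjecture 1.3]{JLLMZ}.

The proof of Corollary \ref{cor:main} given there reduces to discrete series and computes their associated varieties by P. Trapa's algorithm (\cite{Tr05}). It fixes a base point for the Langlands correspondence in each of four families of groups, and matches the resulting signed tableaux with $\CO(\varphi,\chi)$ family by family. It then returns to characters by the theorem of W. Schmid and K. Vilonen (\cite{SV00}), and bounds $\wf_\wm(\pi)$ by results of Matumoto and Vogan on annihilator varieties.

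None of these steps is needed here. For non-trivial $\CS_\varphi$, our proof is the chain
\[
\CO(\varphi,\chi)\in\wf_\ari(\pi)
\overset{(1)}{\subset}\wf_\wm(\pi)
\overset{(2)}{\subset}\wf_\tr(\pi)
\overset{(3)}{\subset}\bigl\{\CO:\CO\subset\overline{\CO(\varphi,\chi)}\bigr\}.
\]
Inclusion (1) is root exchange. For (2) we test a Whittaker functional against one wave packet. For (3) we bound the positive and negative indices of the Hermitian forms attached to the powers $X^k$, for $X$ in the wavefront set. The two bounds add up to at most the rank of $f^k$, where $f\in\CO(\varphi,\chi)$. By (1) and (2), $f$ obeys both bounds, so it attains both. Thus only the \emph{partition} of $\CO(\varphi,\chi)$ has to be computed, never its signs.

We quote the following results, each stated where it is needed: the local Langlands correspondence and the local Gan--Gross--Prasad theorem over $\BR$, the existence of certain descents from \cite{JLZ25}, the theorems of Howe and Rossmann on characters, and Djokovi\'c's description of orbit closures. No result proved in \cite{JLLMZ} is assumed. Nor do we assume the theorem of \cite{JLZ25} that $\CO(\varphi,\chi)$ is the unique maximal member of $\wf_\ari(\pi)$; it follows from the chain.

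Several ideas are borrowed. Inclusion (1) is \cite[Corollary 3.6]{JLLMZ}, and our proof of it is a shortened, one-directional version of theirs; root exchange goes back to Ginzburg, Rallis and Soudry (\cite{GRS}; see also \cite{GGS17}). Deleting one sign from each run of a word is the ``HC-descent'' of \cite[Section 6.2]{JLLMZ}. The proof of (2) adapts one half of the argument of \cite{MW87}, with wave packets in the spirit of \cite{CF} replacing small compact open subgroups. In this generality (2) appears to be new.

Section \ref{sec:WS} contains the definitions. Sections \ref{sec:CL} and \ref{sec:WP} prove (1) and (2). Section \ref{sec:AW} finds the partition of $\CO(\varphi,\chi)$, Section \ref{sec:SB} proves the signature bound, and Section \ref{sec:PF} concludes.

\section{Wavefront Sets of Real Classical Groups}\label{sec:WS}

Let $V$ be the Hermitian or skew-Hermitian space over $E=\BR$ or $\BC$ that defines $G=G(V)$, and let $\Fg=\Fg(V)$. Put $\kappa(X,Y)=c\operatorname{Re}\tr(XY)$, where $c\in\BR^\times$ is independent of $V$ and absorbs the choice of additive character. The same kernel $e^{i\kappa(X,Y)}$ is used for Whittaker models, descents and Fourier transforms. We write $x_+=\max(x,0)$.

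\subsection{Real nilpotent orbits}
Put $W=V$ if $E=\BC$, and $W=V\otimes\BC$ with the sesquilinear extension of the form if $E=\BR$. After multiplying the form by $i$ if necessary, $W$ is a Hermitian space, and $-iX$ is self-adjoint for $X\in\Fg$. For $k\ge0$ let
\[
n_+(X,k),\quad n_-(X,k)
\]
be the positive and negative indices of the Hermitian form $\langle(-iX)^k\,\cdot\,,\cdot\rangle$. If $X$ is nilpotent with partition $[p_1,p_2,\dots]$, then
\begin{equation}\label{rank}
n_+(X,k)+n_-(X,k)=\operatorname{rank}X^k=\sum_j(p_j-k)_+ .
\end{equation}
In this case the pair $n_\pm(X,k)$ is the signature of the signed Young diagram of $X$ with its first $k$ columns removed.

\begin{thm}[Djokovi\'c \cite{Dj}]\label{thm:Dj}
Let $X,f\in\Fg$ be nilpotent. Then $X$ is in the closure of the orbit of $f$ under the full isometry group of $V$ if and only if $n_\pm(X,k)\le n_\pm(f,k)$ for all $k\geq 0$.
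\end{thm}

In the orthogonal case, if $f$ has a Jordan block of odd size, then its centralizer contains an isometry of determinant $-1$. Its orbits under $\mathrm O(p,q)$ and $\mathrm{SO}(p,q)$ then coincide.

\subsection{Whittaker functionals and algebraic wavefront set}
For $f\in\Fg$ put $\omega_f(X,Y)=\kappa(f,[X,Y])$. Let $\Fn\subset\Fg$ be a subalgebra consisting of nilpotent elements. An {\it $(\Fn,f)$-functional} on $\pi$ is a continuous linear form $\lambda$ such that
\[
\lambda(\pi(\exp X)v)=e^{i\kappa(f,X)}\lambda(v),\qquad X\in\Fn,\ v\in\pi .
\]
Let $f$ be nilpotent, and choose an $\mathfrak{sl}_2$-triple $\{h,e,f\}$ with $[h,f]=-2f$ (with $h=0$ if $f=0$). Let $\Fg_j$ be the $j$-eigenspace of $\ad\,h$. Then $\omega_f$ is symplectic on $\Fg_1$; let $\Fl\subset\Fg_1$ be a Lagrangian. The orbit of $f$ belongs to $\wf_\wm(\pi)$ exactly when $\pi$ has a nonzero $(\Fl\oplus\Fg_{\ge2},f)$-functional. This does not depend on the choices (\cite[Section 2]{GGS17}).

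\subsection{Characters and analytic wavefront set}
Let $\theta_\pi$ be the character of $\pi$, pulled back to a neighbourhood of $0\in\Fg$ and multiplied by the square root of the Jacobian of $\exp$. By \cite{BV80}, $\theta_\pi$ has an asymptotic expansion at $0$ in homogeneous distributions whose Fourier transforms are supported on the nilpotent cone. The union of these supports is $\AS(\pi)$, and $\wf_\tr(\pi)$ is the set of orbits in $\AS(\pi)$.

\begin{thm}\label{thm:RH}
Let $\rho$ be an irreducible admissible representation of $G$.
\begin{enumerate}
\item {\rm(Rossmann \cite[Theorems B--D]{R95})} $\AS(\rho)$ is the wavefront set of $\theta_\rho$ at $0$. It is also the support of the Fourier transform of the leading term of $\theta_\rho$.
\item {\rm(Howe \cite[Theorems 1.4 and 1.8]{H81})} Suppose that $\rho$ is unitary and that $f\ne0$ is outside this wavefront set. Then there is $\beta\in C_c^\infty(\Fg)$, equal to $1$ near $0$, such that the operator norm of
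\[
F(\xi)=\int_\Fg\beta(Z)e^{-i\kappa(\xi,Z)}\rho(\exp Z)\,dZ
\]
decreases rapidly on an open cone containing $f$.
\end{enumerate}
\end{thm}

By part (1), the maximal members of $\wf_\tr(\pi)$ are unchanged if one defines this set by the leading term only.

\subsection{Descent and arithmetic wavefront set}
A {\it row of length $p$} is an orthogonal decomposition $V=V'\oplus V''$ with $\dim V'=p\geq 1$, together with a nilpotent $f'\in\Fg(V')$ that has one Jordan block. Put $H=G(V'')$, where symplectic and metaplectic groups are interchanged. Let $\{h',e',f'\}\subset\Fg(V')$ be a triple and $U'\subset G$ the unipotent group formed by the positive weights of $h'$. Let $\varpi$ be the character or oscillator representation of $H\ltimes U'$ attached to $f'$. The Hausdorff coinvariants
\[
\CJ(\pi)=(\pi\,\widehat\otimes\,\varpi^\vee)_{U'}
\]
form a representation of $H$.

A generic enhanced parameter $(\varphi',\chi')$ of $H$ is a {\it descent} of $(\varphi,\chi)$ along the row if $\chi$ and $\chi'$ are the characters prescribed by the root numbers of \cite{GGP}, normalized as in \cite[Section 5]{JLZ25}. The definition is made so that the local Gan--Gross--Prasad theorem takes the following form; see \cite[Section 3]{CJLZ}, and the introduction of \cite{JLZ25} for the papers that prove it.

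\begin{thm}[Local Gan--Gross--Prasad]\label{thm:GGP}
If $(\varphi',\chi')$ is a descent of $(\varphi,\chi)$ along a row, then $\pi(\varphi',\chi')$ is a quotient of the corresponding module $\CJ(\pi)$.
\end{thm}

Take a chain of descents ending with the zero space, along rows of lengths $p_1\ge\dots\ge p_r$ with nilpotent elements $f_1,\dots,f_r$. By definition, $\wf_\ari(\pi)$ consists of the orbits of the sums $f_1+\dots+f_r$ that arise in this way.

\section{Descent and Generalized Whittaker Models}\label{sec:CL}

\subsection{Root exchange}

\begin{lem}\label{lem:ex}
Let $f\in\Fg$. Let $\Fb\subset\Fg$ be a subalgebra consisting of nilpotent elements, and let $\Fd\subset\Fg$ be a subspace spanned by nilpotent elements. Put $\Fc=\Fb\cap\Fd$, and assume:
\begin{enumerate}
\item $[\Fb+\Fd,\Fb+\Fd]\subset\Fc$;
\item $\omega_f(\Fb,\Fb)=\omega_f(\Fd,\Fd)=0$;
\item if $Y\in\Fd$ and $\omega_f(Y,\Fb)=0$, then $Y\in\Fc$.
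\end{enumerate}
Then $\Fd$ is a subalgebra consisting of nilpotent elements. If $\pi$ has a nonzero $(\Fb,f)$-functional, it has a nonzero $(\Fd,f)$-functional.
\end{lem}

\begin{proof}
By (1), $\Fd$ is a solvable subalgebra, so the first claim follows from Lie's theorem. Write $\Fd=\Fc\oplus\Fy$. For a nonzero $(\Fb,f)$-functional $\lambda$ put
\[
F_v(Y)=e^{-i\kappa(f,Y)}\lambda(\pi(\exp Y)v),\qquad Y\in\Fy .
\]
For $X\in\Fb$ we have $\Ad(\exp Y)X\in X+[Y,X]+[\Fd,\Fc]$, and $\kappa(f,[\Fd,\Fc])=0$. Hence
\begin{equation}\label{mod}
F_{\pi(\exp X)v}(Y)=e^{i\kappa(f,X)}e^{i\omega_f(Y,X)}F_v(Y).
\end{equation}
By (3), every linear form on $\Fy$ is $\omega_f(\cdot,X)$ for some $X\in\Fb$. Differentiating \eqref{mod}, we see that each polynomial multiple of $F_v$ equals $F_{\pi(D)v}$ for some $D\in U(\Fb_\BC)$ independent of $v$. Moderate growth gives $|F_v(Y)|\le(1+|Y|)^dq(v)$, for a fixed $d$ and a continuous seminorm $q$. So $F_v$ decreases rapidly, and $\lambda'(v)=\int_\Fy F_v(Y)\,dY$ is continuous in $v$.

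This is an invariant integral over $\exp\Fc\backslash\exp\Fd$, so $\lambda'$ is a $(\Fd,f)$-functional. If $\lambda'=0$, then \eqref{mod} shows that every $F_v$ has zero Fourier transform. Then $\lambda(v)=F_v(0)=0$ for all $v$, a contradiction.
\end{proof}

\subsection{Composition of Whittaker functionals}

\begin{prop}\label{prop:ari-wm}
$\wf_\ari(\pi)\subset\wf_\wm(\pi)$.
\end{prop}

\begin{proof}
We use induction on $\dim V$. The zero orbit is always in $\wf_\wm(\pi)$. Any other member of $\wf_\ari(\pi)$ is the orbit of some $f=f'+f''$. Here $f'$ belongs to a row of length $p>1$, and $f''\in\Fg(V'')$ has Jordan blocks of size at most $p$ and lies in an orbit of $\wf_\ari(\pi(\varphi',\chi'))$, for a descent $(\varphi',\chi')$ along that row. Take a triple $\{h'',e'',f''\}\subset\Fg(V'')$ and grade $\Fg$ by $h=h'+h''$. By induction and Theorem \ref{thm:GGP}, $\CJ(\pi)$ has a nonzero $(\Fn'',f'')$-functional, where $\Fn''=\Fl''\oplus\Fg(V'')_{\ge2}$ and $\Fl''\subset\Fg(V'')_1$ is Lagrangian.

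Write $\Fg=\Fg^+\oplus\Fg^-$, where $\Fg^+=\Fg(V')\oplus\Fg(V'')$ and $\Fg^-\cong\mathrm{Hom}_E(V'',V')$. Then $[\Fg^-,\Fg^-]\subset\Fg^+$. Let $\Fg^-_{a,b}\subset\Fg^-$ be the subspace on which $h'$ and $h''$ have weights $a$ and $b$. The weight $1$ space of $h'$ in $\Fg$ is $\bigoplus_b\Fg^-_{1,b}$. In it we take the Lagrangian
\[
\Fl'=\Fl_0\oplus\bigoplus_{b>0}\Fg^-_{1,b}
\]
for $\omega_{f'}$, where $\Fl_0\subset\Fg^-_{1,0}$ is Lagrangian. Let $\Fn'$ be the sum of $\Fl'$ and the spaces of $h'$-weight at least $2$. It is normalized by $\Fn''$.

The representation $\varpi$ is Schwartz-induced from the character $e^{i\kappa(f',\cdot)}$ of $\exp\Fn'$, and $\exp\Fn''$ acts on this model by conjugation. Frobenius reciprocity (\cite[Lemmas 2.4.3 and 2.5.2]{GGS17}) therefore gives a nonzero $(\Fn,f)$-functional on $\pi$, where $\Fn=\Fn'\oplus\Fn''$. We have $\omega_f(\Fn,\Fn)=0$ and
\[
\Fn=\Fn^+\oplus\Fn^-,\qquad \Fn^+=\Fl''\oplus\Fg^+_{\ge2},\qquad \Fn^-=\Fl'\oplus\bigoplus_{a\ge2,\ b}\Fg^-_{a,b}.
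\]

We claim that for $k\ge1$,
\begin{equation}\label{claim}
Y\in\Fg^-_k,\quad\omega_f(Y,\Fn^-\cap\Fg_{2-k})=0\quad\Longrightarrow\quad Y\in\Fn^-.
\end{equation}
Write $Y=\sum Y_a$ with $Y_a\in\Fg^-_{a,k-a}$, and let $a$ be least with $Y_a\ne0$. The weights of $h''$ on $V''$ are at most $p-1$, so $a\ge k+1-p$. Thus $a$ is not the lowest weight $1-p$ of $V'$, and $[f',Y_a]\ne0$. By the choice of $a$, this is the component of $[f,Y]$ in $\Fg^-_{a-2,k-a}$. Hence $\omega_f(Y,\cdot)$ agrees with $\omega_{f'}(Y_a,\cdot)$ on $\Fg^-_{2-a,a-k}$ and is nonzero there. If $a\le0$, that space lies in $\Fn^-\cap\Fg_{2-k}$, contrary to hypothesis. So $a\ge1$, and $Y\in\Fn^-$ unless $a=k=1$. In that case $Y_1$ is orthogonal to $\Fl_0$, so $Y_1\in\Fl_0$. This proves \eqref{claim}.

For $k\ge2$ put
\[
\Fn_k=\Fn^+\oplus\bigl((\Fn^-\cap\Fg_{\ge3-k})+\Fg^-_{\ge k}\bigr),
\]
so that $\Fn_k=\Fn$ for large $k$. We apply Lemma \ref{lem:ex} to $\Fb=\Fn_{k+1}$ and $\Fd=\Fn_k$, for decreasing $k$. Condition (1) holds because $\Fn$ is a subalgebra, $\Fn^+$ raises weights, and
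\[
[(\Fn^-\cap\Fg_{\ge2-k})+\Fg^-_{\ge k},\ \Fg^-_{\ge k}]\subset\Fg^+_{\ge2}\subset\Fn^+ .
\]
Condition (2) holds because $\omega_f(\Fn,\Fn)=0$ and $[\Fn_k,\Fg_{\ge k}]\subset\Fg_{\ge3}$. Condition (3) follows from \eqref{claim}, since $\Fd=\Fc+\Fg^-_k$.

Hence $\pi$ has a nonzero $(\Fn_2,f)$-functional. Finally $\Fn_2=\Fl''\oplus(\Fn^-\cap\Fg_1)\oplus\Fg_{\ge2}$, and the first two summands form a Lagrangian of $\Fg_1$ by \eqref{claim} with $k=1$.
\end{proof}

\section{Generalized Whittaker Models and Characters}\label{sec:WP}

\subsection{Enhanced $L$-parameters and standard modules}\label{ssec:std}
For an integer $\alpha$, let $\rho_\alpha$ be the character $(|z|/z)^\alpha$ of $W_\BC=\BC^\times$ if $E=\BC$, and its induction to $W_\BR$ if $E=\BR$. Write
\[
\varphi=\tau\oplus\rho_{\alpha_1}\oplus\dots\oplus\rho_{\alpha_m}\oplus\varphi_{\rm quad}\oplus{}^c\tau^\vee,
\qquad\alpha_1\le\dots\le\alpha_m,
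\]
with $m$ as large as possible. Here the $\rho_{\alpha_j}$ have the same parity as $\varphi$, and $\alpha_1\ge0$ if $E=\BR$. The summand $\varphi_{\rm quad}$ is a quadratic character if $G$ is symplectic, and is zero otherwise. The group $\CS_\varphi$ has one generator of order two for each distinct $\alpha_j$, so it is trivial exactly when $m=0$. Let $\chi_j$ be the value of $\chi$ on the generator for $\alpha_j$, and put $t=\dim\tau$.

The standard modules of a generic parameter are irreducible (\cite{SV80}; see \cite{AB98} for the metaplectic parametrization). Thus $\pi$ is the space of smooth vectors of
\[
\pi_\nu=\mathrm{Ind}_P^G(\sigma\otimes e^\nu),\qquad P=MAN_P,\quad\nu\in\Fa_\BC^*.
\]
Up to covering, $MA$ is a product of general linear groups and $G(V_0)$, where $\dim V_0=\dim V-2t$. The representation $\sigma$ is a discrete series or limit of discrete series of $M$. It comes with a closed Weyl chamber $C$ in a compact Cartan subalgebra $\Ft$ of $\mathrm{Lie}(M)$, and a Harish-Chandra parameter $X_\sigma\in C$.

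Choose a generic $X_0\in\Fa$, and let $\pi^0$ be the representation induced with $\nu_0=i\kappa(X_0,\cdot)$ in place of $\nu$. It is irreducible and tempered. Let $K$ be a maximal compact subgroup. In the compact picture $\pi_\nu$ and $\pi^0$ act on the same Hilbert space $\CH$ of functions on $K$, and
\begin{equation}\label{mult}
\pi_\nu(g)=\Phi(g)\pi^0(g),\qquad g\mapsto\Phi(g)\text{ smooth in operator norm}.
\end{equation}
Indeed, $\Phi(g)$ is multiplication by $k\mapsto a(kg)^{\nu-\nu_0}$, where $a(\cdot)$ is the $A$-component in $G=N_PMAK$.

We use Rossmann's character formula (\cite{R78, R80}; see also \cite[Sections 3--4]{Ha12}). Let $X_C$ be an interior point of $C$. Then $\theta_\sigma$ and $\theta_{\pi^0}$ are, up to positive factors, the Fourier transforms of the limits as $\varepsilon\downarrow0$ of the Liouville measures on
\[
\Ad(M)(X_\sigma+\varepsilon X_C)\qquad\text{and}\qquad\Ad(G)(X_\sigma+\varepsilon X_C+X_0).
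\]

\begin{lem}\label{lem:AS}
We have $\AS(\pi)=\AS(\pi^0)$. Every element of this set has the form $\lim\varepsilon_jX_j$, where $\varepsilon_j\downarrow0$ and the $X_j$ are conjugate to elements of a bounded subset of $C+\Fa$.
\end{lem}

\begin{proof}
Extend $\theta_\sigma$ to $\mathrm{Lie}(MA)$, constant along $\Fa$. For a test function $\gamma$ supported near $0$, the induced character formula (cf.\ \cite[Section 3]{BV80}) reads
\[
\langle\theta_{\pi_\nu},\gamma\rangle=\langle\theta_\sigma,e^\nu\gamma_P\rangle,\qquad
\gamma_P(X)=\int_K\int_{\Fn_P}\gamma(\Ad(k)(X+Y))\,dY\,dk .
\]
The leading term $\theta^{\rm lead}_\sigma$ is the Fourier transform of a limit of positive measures, hence of a positive measure $\mu\ne0$. So $\gamma\mapsto\langle\theta_\sigma^{\rm lead},\gamma_P\rangle$ is nonzero: it is the Fourier transform of the $K$-average of $\mu\times dY$. Now $\gamma\mapsto\gamma_P$ commutes with dilations up to a power of the scale, and $e^\nu=1$ at the origin. This distribution is therefore the leading term of $\theta_{\pi_\nu}$ for every $\nu$, and Theorem \ref{thm:RH}(1) gives the first assertion.

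The Fourier transform of the leading term of $\theta_{\pi^0}$ is a limit of multiples of contractions of the measure in Rossmann's formula. This gives the second assertion.
\end{proof}

\subsection{Wave packets}

\begin{thm}\label{thm:packet}
$\wf_\wm(\pi)\subset\wf_\tr(\pi)$.
\end{thm}

\begin{proof}
Let $f\neq0$ be nilpotent and outside $\AS(\pi)=\AS(\pi^0)$, and let $\lambda$ be a $(\Fg_{\ge2},f)$-functional on $\pi$. We show that $\lambda(v)=0$ for each $v\in\pi$. For $T\ge1$ put $a_T=\exp(2\log T\cdot h)$, which acts on $\Fg_j$ by $T^{2j}$. Fix $\gamma\in C_c^\infty(\Fg)$ with integral $1$, and put
\[
I(T)=\int_\Fg\gamma(Z)\,e^{-iT\kappa(f,Z)}\,\lambda\bigl(\pi(a_T\exp(T^{-3}Z)a_T^{-1})v\bigr)\,dZ .
\]

\smallskip\noindent
(i) {\it $I(T)\to\lambda(v)$ as $T\to\infty$.}
For large $T$ and $Z\in\operatorname{supp}\gamma$, the inverse function theorem gives
\[
\exp(T^{-3}Z)=\exp X\exp Y,\quad X\in\Fg_{\ge2},\ Y\in\Fg_{\le1},\quad X+Y=T^{-3}Z+O(T^{-6}).
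\]
Since $f$ pairs only with $\Fg_2$,
\[
\kappa(f,\Ad(a_T)X)=T^4\kappa(f,X+Y)=T\kappa(f,Z)+O(T^{-2}).
\]
Also $\Ad(a_T)Y=O(T^{-1})$. By the equivariance of $\lambda$, the integrand tends to $\gamma(Z)\lambda(v)$ uniformly.

\smallskip\noindent
(ii) {\it If $\Psi$ is a norm-smooth function from $\Fg$ to the bounded operators on $\CH$, then}
\[
B_\Psi(T)=\int_\Fg\gamma(Z)\,e^{-iT\kappa(f,Z)}\,\Psi(T^{-3}Z)\,\pi^0(\exp T^{-3}Z)\,dZ
\]
{\it has norm $O(T^{-n})$ for every $n$.}
By Taylor's formula for $\Psi$ at $0$, it is enough to treat $\Psi=1$ with an arbitrary $\gamma\in C_c^\infty(\Fg)$. Write $\gamma(Z)=\int\widehat\gamma(\zeta)e^{-i\kappa(\zeta,Z)}d\zeta$, and let $F$ be given by Theorem \ref{thm:RH}(2) for $\pi^0$. For large $T$,
\[
B_1(T)=T^{3\dim\Fg}\int_\Fg\widehat\gamma(\zeta)\,F(T^4f+T^3\zeta)\,d\zeta .
\]
For $|\zeta|\le T^{1/2}$, the argument of $F$ has size about $T^4$ and lies in the cone of rapid decrease. For $|\zeta|>T^{1/2}$, we use that $F$ is bounded and $\widehat\gamma$ is a Schwartz function.

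\smallskip\noindent
(iii) {\it $I(T)\to0$.}
By the Hahn--Banach theorem, $\lambda$ is a finite sum of functionals $x\mapsto\langle\pi(D)x,u\rangle$, where $u\in\CH$ and $D\in U(\Fg_\BC)$ is an eigenvector of $\ad\,h$. Moving $\pi(D)$ to the right past $\pi(a_T)$ produces a power of $T$. To move it further we use
\[
\pi(D)\pi(\exp Z)=\sum_jc_j(Z)\,\pi(\exp Z)\pi(D_j),
\]
where $\Ad(\exp(-Z))D=\sum_jc_j(Z)D_j$ with smooth functions $c_j$. By \eqref{mult}, $I(T)$ is thus a finite sum of terms
\[
T^d\,\bigl\langle\pi_\nu(a_T)\,B_\Psi(T)\,\pi(D_j)\pi(a_T^{-1})v,\ u\bigr\rangle,\qquad\Psi(Z)=c_j(Z)\Phi(\exp Z).
\]
The norms of the operator $\pi_\nu(a_T)$ and of the vector $\pi(D_j)\pi(a_T^{-1})v$ grow at most polynomially in $T$. By (ii), each term tends to $0$.

Comparing (i) and (iii) gives $\lambda(v)=0$.
\end{proof}

\section{Arithmetic Wavefront Set and Sign Words}\label{sec:AW}

\subsection{The word of a representation}
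Let $w$ be a word in the letters $\pm$. A {\it run} of $w$ is a maximal string of equal consecutive letters. Let $r(w)$ be the number of runs, and let $w'$ be obtained by deleting one letter from each run. Passing to a subword cannot increase the number of runs, so
\[
[p_1(w),p_2(w),p_3(w),\dots]:=[r(w),r(w'),r(w''),\dots]
\]
is a partition of the length of $w$.

Assume $V_0\ne0$, and let $W_0\subset W$ correspond to $V_0$. It is an orthogonal sum of weight lines for $\Ft$, and the Hermitian form is definite on each. Order these lines by the eigenvalues of $-iX$, for a generic $X\in C$. Their signs form the {\it word $w$ of $\pi$}. Reversing $w$, or changing all its signs, does not affect the numbers $p_j(w)$. Up to reversal, $w$ has the shape
\[
\begin{array}{ll}
\delta_1\cdots\delta_m&\text{(unitary)},\\
\delta_m\cdots\delta_1\,\delta_1\cdots\delta_m&\text{(even orthogonal)},\\
\delta_m\cdots\delta_1\,\delta_0\,\delta_1\cdots\delta_m&\text{(odd orthogonal)},\\
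(-\delta_m)\cdots(-\delta_1)\,\delta_1\cdots\delta_m&\text{(symplectic or metaplectic)},
\end{array}
\]
where $\delta_j$ is the sign of the line that belongs to $\alpha_j$. In the even orthogonal case $C$ does not order the two middle lines, but they have the same sign.

Let $i$ run over $1\le i<m$, or over $0\le i<m$ with $\chi_0=1$ in the odd orthogonal case. The simple root joining the lines numbered $i$ and $i+1$ is compact exactly when $\delta_i=\delta_{i+1}$. In the local Langlands correspondence, the trivial character corresponds to a chamber whose simple roots are all noncompact. For general $\chi$, a simple root $\beta$ is compact exactly when $\chi(\beta(-1))=-1$, where $\beta$ is viewed as a cocharacter of the dual torus (\cite{ABV, AK}). For our groups this says
\begin{equation}\label{LLC}
\delta_i=\delta_{i+1}\iff\chi_{i+1}=-\chi_i ,
\end{equation}
and by \cite{AB98} the same rule holds for the metaplectic group. It does not depend on the Whittaker datum, and it determines $w$ up to an overall sign.

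\subsection{The first descent}
We take the following existence statements from \cite[Theorem 1.4(1) and Sections 7--9]{JLZ25}. The formulas in part (2) are also tabulated in \cite[Table 1]{JLLMZ}.

\begin{thm}[Jiang--Liu--Zhang]\label{thm:JLZ}
\
\begin{enumerate}
\item If $\CS_\varphi$ is trivial, then $G$ is quasi-split and $\wf_\ari(\pi)$ contains all regular nilpotent orbits.
\item Assume $V_0\ne0$, and let $i_1<\dots<i_s$ be the indices $i$ with $\chi_{i+1}=-\chi_i$. Then $(\varphi,\chi)$ has a descent $(\varphi',\chi')$, called a first descent, in which $\varphi'$ is discrete with $s$ summands $\rho_\alpha$, and
\[
\chi'_j=c_0\,(-1)^{i_j}\qquad(1\le j\le s).
\]
The sign $c_0$ is independent of $j$, and is $1$ if $G$ is even orthogonal. The space $V''$ has dimension $s$ if $G$ is unitary, $2s+1$ if $G$ is even orthogonal, and $2s$ otherwise.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:part}
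Assume that $\CS_\varphi$ is non-trivial. Consecutive first descents give an orbit $\CO(\varphi,\chi)\in\wf_\ari(\pi)$ with partition
\begin{equation}\label{part}
[p_1,p_2,p_3,\dots]=[p_1(w)+2t,\ p_2(w),\ p_3(w),\dots].
\end{equation}
\end{lem}

\begin{proof}
The word $w'$ has one letter for each pair of equal adjacent letters of $w$. So it has length $\dim V''$ and the shape required for $H$, with letters $\delta'_j=\delta_{i_j+1}$. If $G$ is even orthogonal, this includes the middle letter $\delta_0'$, for which we put $i_0=0$. The signs of $w$ alternate from $\delta_{i_j+1}$ to $\delta_{i_{j+1}}$, and $\delta_{i_{j+1}}=\delta'_{j+1}$. Hence
\[
\delta'_j=\delta'_{j+1}\iff i_{j+1}-i_j\text{ is odd}\iff\chi'_{j+1}=-\chi'_j .
\]
By \eqref{LLC}, the word of $\pi(\varphi',\chi')$ is $\pm w'$. The first row has length $\dim V-\dim V''=2t+r(w)$. Now repeat the argument, with $t=0$. The row lengths are those in \eqref{part}, and they are non-increasing.
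\end{proof}

\section{Signatures on the Asymptotic Cone}\label{sec:SB}

\subsection{A combinatorial lemma}
For a word $w$ and a sign $\eta$, let $v_\eta(w)$ be the number of sign changes in $w\eta$, the word $w$ with $\eta$ appended. If $w$ has $r\ge1$ runs, then $\{v_+(w),v_-(w)\}=\{r-1,r\}$. Let $d_\eta(w,k)$ be the least number of letters one must delete from $w$ to obtain $v_\eta\le k$.

\begin{lem}\label{lem:comb}
For all $k\geq 0$, we have $d_+(w,k)+d_-(w,k)\le\sum_j(p_j(w)-k)_+$.
\end{lem}

\begin{proof}
Put $r=r(w)$. Both sides vanish if $k\ge r$, so let $k<r$. Fix $\eta$ and put $v=v_\eta(w)$. We show that
\begin{equation}\label{step}
d_\eta(w,k)\le d_\eta(w',k)+\lfloor(v-k+1)/2\rfloor .
\end{equation}
The last terms for the two signs $\eta$ add up to $r-k$, so the lemma follows by induction on the length.

Call a set of runs of $w$ admissible if the subword they form has $v_\eta\le k$. Make an optimal deletion in $w'$, viewed as a subword of $w$. The runs of $w$ that contain a surviving letter form an admissible set. Enlarge it to a maximal admissible set, and let $e$ be the number of runs omitted. Together they have at most $d_\eta(w',k)+e$ letters. It remains to show $2e\le v-k+1$, and we may assume $e>0$.

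By maximality, an omitted run differs in sign from the nearest retained letter of $w\eta$ on its right. So no two adjacent runs are omitted, and the last run is omitted only if its sign is $-\eta$. Each omission therefore removes exactly two sign changes, except that omitting the first run removes one. Restore one omitted run, choosing the first run of $w$ if it is omitted. The result has $v-2(e-1)$ sign changes and is not admissible. Hence $v-2(e-1)\ge k+1$, as required.
\end{proof}

The last paragraph is a close relative of the purity of subword complexes (\cite{KM}).

\subsection{The signature bound}
Let $w=w_1\cdots w_N$ be the word of $\pi$, with $N\geq 1$, and let $p_1,p_2,\dots$ be as in \eqref{part}.

\begin{prop}\label{prop:bound}
For each $k\ge0$ there are integers $b_+(k)$, $b_-(k)$ such that
\[
b_+(k)+b_-(k)\le\sum_j(p_j-k)_+
\]
and $n_\pm(X,k)\le b_\pm(k)$ for all $X\in\AS(\pi)$.
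\end{prop}

\begin{proof}
Put $r=r(w)$ and
\[
b_{-\eta}(k)=\begin{cases}d_\eta(w,k)+t,&k<r,\\[2pt]
\bigl(t-\lfloor(k-v_\eta(w))/2\rfloor\bigr)_+,&k\ge r.\end{cases}
\]
For $k<r$, the bound on the sum is Lemma \ref{lem:comb}. For $k\ge r$, the two integer parts differ by at most one and add up to $k-r$. The sum is then $(2t+r-k)_+=(p_1-k)_+$.

Let $Y$ be conjugate to an element of $C+\Fa$. Then $W$ is an orthogonal sum of
\begin{itemize}
\item $N$ eigenlines of $-iY$, with signs $w_1,\dots,w_N$ and real eigenvalues $x_1\le\dots\le x_N$;
\item $t$ planes, each spanned by two isotropic eigenvectors of $-iY$ with conjugate eigenvalues $z,\bar z$.
\end{itemize}
We construct a real monic polynomial $Q$ of degree $k$, whose roots are eigenvalues of $-iY$, such that the form $\langle Q(-iY)\,\cdot\,,\cdot\rangle$ has at most $b_{-\eta}(k)$ squares of sign $-\eta$. For any real $Q$, this form has the sign of $w_lQ(x_l)$ on the $l$-th line. On each plane it has an isotropic vector, hence at most one square of each sign.

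Consider a subword $u$ of $w$ and an integer $k'\ge v_\eta(u)$. Take one factor $x-x_l$ for each letter $w_l$ of $u$ that is followed in $u\eta$ by the opposite sign. Add factors $x-x_1$ to reach degree $k'$. The product $Q_{u,k'}$ satisfies
\[
\eta\,w_l\,Q_{u,k'}(x_l)\ge0\qquad\text{for every letter $w_l$ of $u$}.
\]
If $k<r$, take $Q=Q_{u,k}$, where $u$ results from an optimal deletion. Squares of sign $-\eta$ can then come only from the $d_\eta(w,k)$ deleted lines and the $t$ planes. If $k\ge r$, put $n=\min(t,\lfloor(k-v_\eta(w))/2\rfloor)$, and let $Q$ be $Q_{w,k-2n}$ times the factors $(x-z)(x-\bar z)$ of $n$ of the planes. These factors are nonnegative on $\BR$ and annihilate those planes. Squares of sign $-\eta$ then come only from the other $t-n=b_{-\eta}(k)$ planes.

Now let $X\in\AS(\pi)$, and write $X=\lim\varepsilon_jX_j$ as in Lemma \ref{lem:AS}. Let $Q_j$ be the polynomial just constructed for $Y=X_j$. Its roots are bounded independently of $j$, so
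\[
\varepsilon_j^k\,Q_j(-iX_j)\longrightarrow(-iX)^k .
\]
If the limit form is definite on a subspace, then so are the forms for large $j$. Hence $n_{-\eta}(X,k)\le b_{-\eta}(k)$.
\end{proof}

\subsection{Example}
Take a discrete series of $\mathrm U(2,2)$ with $w={+}{-}{-}{+}$. Then $w'={-}$, and the partition is $[3,1]$. For $k=2$ and $\eta=+$, the polynomial $(x-x_1)(x-x_3)$ gives a positive semidefinite form, so $n_-(X,2)=0$ on $\AS(\pi)$. Exactly one of the two real orbits with partition $[3,1]$ has this property. Since $\CO(\varphi,\chi)\subset\AS(\pi)$, it is that orbit.

\section{Proof of the Main Theorem}\label{sec:PF}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:ari-wm} and Theorem \ref{thm:packet},
\begin{equation}\label{chain}
\wf_\ari(\pi)\subset\wf_\wm(\pi)\subset\wf_\tr(\pi).
\end{equation}

Suppose that $\CS_\varphi$ is trivial. By Theorem \ref{thm:JLZ}(1), $G$ is quasi-split and all three sets contain all regular orbits. Every nilpotent element lies in the nilradical of a real Borel subalgebra, where the regular elements are dense. So the regular orbits are exactly the maximal members of each set, for both orders.

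Suppose that $\CS_\varphi$ is non-trivial, and let $f\in\CO(\varphi,\chi)$. By Lemma \ref{lem:part} and \eqref{chain}, $\CO(\varphi,\chi)$ belongs to all three sets. In particular $f\in\AS(\pi)$, so Proposition \ref{prop:bound} gives $n_\pm(f,k)\le b_\pm(k)$. On the other hand, by \eqref{rank},
\[
n_+(f,k)+n_-(f,k)=\sum_j(p_j-k)_+\ge b_+(k)+b_-(k).
\]
Therefore $n_\pm(f,k)=b_\pm(k)$, and so $n_\pm(X,k)\le n_\pm(f,k)$ for all $X\in\AS(\pi)$ and all $k$. In the orthogonal case all rows have odd length. Theorem \ref{thm:Dj} and the remark after it now give
\[
\AS(\pi)=\overline{\CO(\varphi,\chi)} .
\]
Thus every other member of the three sets lies in the boundary of $\CO(\varphi,\chi)$. It has smaller dimension, so it is strictly smaller for both orders. Hence each of the six sets equals $\{\CO(\varphi,\chi)\}$.
\end{proof}

Corollary \ref{cor:main} follows, since the regular orbits form one stable orbit.

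\end{document}
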